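\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Iterated Poisson brackets]{Rigidity and flexibility of iterated Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, on every symplectic manifold, which homogeneous Lie polynomials of
degree four in two Hamiltonians are weakly robust under uniform perturbations.
This is the first degree left open by the work of Entov \& Polterovich
\cite{EP2}. Such a polynomial corresponds to a binary quadratic form, and it is
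weakly robust exactly when the form is semidefinite. The positive part follows
from a Kolmogorov type inequality with sharp constant. The negative part shows
that the relation $\{\{\{F,G\},F\},G\}=0$ does not pass to smooth uniform limits.
We also obtain non-robust brackets in every higher degree, and prove that on a
closed surface $\{G,(\operatorname{ad}F)^mG\}$ is weakly robust if and only if
$m$ is odd.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the behavior under uniform limits of relations of the form
\begin{equation}\label{rel}
p(F,G)=0\,.
\end{equation}
Here $F,G\in C^\infty_c(M)$ are functions on a connected symplectic manifold
$(M,\omega)$, open or closed, of dimension $2n\ge2$, and $p$ is a homogeneous
Lie polynomial in two variables, evaluated by means of the Poisson bracket. We
write $\|\cdot\|$ for the uniform norm, $\osc G=\max G-\min G$, and
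\begin{equation}\label{XY}
X=\{F,\cdot\,\}\,,\qquad Y=\{G,\cdot\,\}\,,\qquad H=\{F,G\}=XG=-YF\,.
\end{equation}
Following \cite{EP2}, we call $p$ \emph{weakly robust} on $M$ when
\begin{equation}\label{robust}
p(F,G)\not\equiv0\quad\Longrightarrow\quad
\liminf_{\|F'-F\|+\|G'-G\|\to0}\|p(F',G')\|>0\,.
\end{equation}
Equivalently, if $F_j\to F$, $G_j\to G$ and $p(F_j,G_j)\to0$ uniformly, all the
functions being in $C^\infty_c(M)$, then \eqref{rel} holds. Nothing is assumed
on the derivatives of $F_j,G_j$, or on their other brackets.

\subsection{Brackets of degree four}
The subject starts with the theorem of Cardin \& Viterbo \cite{CV} on the weak
robustness of $\{F,G\}$. The norm $\|\{F,G\}\|$ is in fact lower semicontinuous,
as shown by Zapolsky \cite{Z} on surfaces and by Entov \& Polterovich \cite{EP1}
in general. The sharp rate was found by Buhovsky \cite{B}. In \cite{EP2} Entov \&
Polterovich proved that $\{\{F,G\},F\}$ is weakly robust, although its norm is not
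lower semicontinuous. Up to a linear substitution this covers all polynomials of
degree three. In higher degree they settled particular cases
\cite[Section 6]{EP2}, namely the brackets $X^mG$, by Kolmogorov's inequality
along the flow of $F$, and a further family obtained by iterating that
inequality.

The remaining cases were left open, starting from degree four. By the Jacobi
identity $XYH-YXH=\{H,H\}=0$, so that every homogeneous Lie polynomial of
degree four has the form
\begin{equation}\label{pa}
p_a(F,G)=a_{11}X^2H+2a_{12}XYH+a_{22}Y^2H
\end{equation}
for a real symmetric matrix $a=(a_{ij})$. The results of \cite{EP2} apply when
$a$ has rank one. The two model cases of rank two are
\begin{equation}\label{models}
\begin{split}
I(F,G)&=\{\{\{F,G\},F\},F\}+\{\{\{F,G\},G\},G\}=X^2H+Y^2H\,,\\
S_2(F,G)&=\{\{\{F,G\},F\},G\}=XYH\,.
\end{split}
\end{equation}
The first one gives the coefficient in Buhovsky's $2/3$-law. It is known that
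$I\equiv0$ forces $H\equiv 0$ \cite[Corollary 2.2]{EP2}, but the proof is an
integration by parts and gives no bound on $\|H\|$. Our first result decides
all cases.

\begin{theorem}[Degree four]\label{main}
On every symplectic manifold, $p_a$ is weakly robust if and only if
$a_{12}^2\le a_{11}a_{22}$. When $a_{12}^2>a_{11}a_{22}$, there exist
$F_j,G_j,F,G\in C^\infty_c(M)$ such that $F_j\to F$ and $G_j\to G$ uniformly,
$p_a(F_j,G_j)\equiv0$ for every $j$, and $p_a(F,G)\not\equiv0$.
\end{theorem}

The positive part of Theorem \ref{main} rests on an explicit estimate.

\begin{theorem}[of Kolmogorov type]\label{kolm}
For every $F,G\in C^\infty_c(M)$ and every $\lambda\ge0$,
\begin{equation}\label{ineq}
\|\{F,G\}\|^3\le\frac9{32}\,(\osc G)^2\,\|X^2H+\lambda Y^2H\|\,.
\end{equation}
The constant is optimal for every $M$ and every $\lambda\geq 0$.
\end{theorem}

For $\lambda=0$ this is the classical inequality
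$\|u'\|^3\le\frac98\|u\|^2\|u'''\|$ on the line \cite{K}, applied along the
flow of $F$. Thus the term $\lambda Y^2H$, which involves a second flow and has
no sign, does not affect the best constant.

\subsection{Brackets of higher degree}
Semicontinuity is known to fail for brackets of three or more independent
functions \cite{EP1}. For two functions, to our knowledge, no failure of
\eqref{robust} was known. The one in Theorem \ref{main} belongs to an infinite
family. For $m\ge1$ let
\begin{equation}\label{Sm}
S_m(F,G)=\{G,X^mG\}=YX^{m-1}H\,,
\end{equation}
in agreement with \eqref{models}. By a \emph{split pair} we mean a pair of smooth
functions of the form $(f(x),g(y))$ on the standard symplectic plane.

\begin{theorem}[Flexible relations]\label{flex}
Let $m\ge2$ be even. Let $p$ be a homogeneous Lie polynomial which belongs to the
Lie ideal generated by $S_m$, and is not identically zero on some split pair.
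Then on every symplectic manifold there exist $F_j,G_j,F,G\in C^\infty_c(M)$ such
that $F_j\to F$ and $G_j\to G$ uniformly, while
$$
p(F_j,G_j)\equiv0\quad\mbox{for every } j\,,\qquad p(F,G)\not\equiv0\,.
$$
\end{theorem}

\begin{cor}[Non-robust monomials]\label{words}
Let $N\ge4$ and $Z_1,\ldots,Z_{N-2}\in\{X,Y\}$. If
$Z_1=\cdots=Z_i\ne Z_{i+1}$ for some odd $i$, then the monomial
$Z_{N-2}\cdots Z_1H$ is not weakly robust on any symplectic manifold.
\end{cor}

The corollary covers at least one half of the $2^{N-2}$ words in each degree
$N\geq 4$, and the proportion tends to $2/3$. The parity assumption cannot be
dropped:

\begin{theorem}[The two-dimensional case]\label{parity}
Let $M$ be a surface of finite area, for instance a closed one, and let $m\ge1$.
Then $S_m$ is weakly robust on $M$ if and only if $m$ is odd.
\end{theorem}

Theorem \ref{flex} may be compared with the result of Humili\`ere \cite{H} that
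limits of Hamiltonian pseudo-representations of normed Lie algebras are
representations. There the images of all the elements of the algebra are assumed
to converge. Theorem \ref{flex} shows that convergence on generators does not
preserve the relations, even for exact representations of a Lie algebra with two
generators and one relation.

We do not obtain a complete classification in degrees greater than four. The
first undecided monomial is identified in Remark \ref{five}.

\subsection{Methods, and plan of the paper}
For Theorem \ref{kolm} we do not follow a single trajectory. We touch $H$ from
above by a function of $G$, in the spirit of the gradient bounds of Bernstein
and Modica \cite{Mo}. Since $YG=0$, the term $Y^2H$ has the favorable sign at the
contact point.

For Theorem \ref{flex} we use that $S_m$ vanishes whenever $X^mG$ is a function
of $G$. On a cylinder, this says that $G$ solves one and the same nonlinear
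oscillator equation along all the orbits of $F$. If the restoring force has a
steep wall, the frequency can be made arbitrarily large with almost no change of
amplitude. We insert such fast oscillations in many thin annuli. These carry
almost no area, but a definite part of the variation of $F$. In the limit the
frequency varies while the profile of $G$ does not, and the relation is lost.

Section 2 contains preliminaries, and Theorem \ref{kolm} is proved in Section 3.
In Section 4 we construct the periodic solutions of the oscillator equation, and
in Section 5 the approximating sequences. Theorems \ref{main}, \ref{flex} and
\ref{parity} are proved in Section 6. Section 7 gives further robust brackets.

\section{Conventions, preliminaries}

\subsection{Conventions}
We set $S^1=\R/2\pi\Z$. On the plane and on the cylinder $\R\times S^1$ we use
$\{U,V\}=U_xV_y-U_yV_x$. The opposite sign convention does not affect any of the
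results. The letter $C$ denotes a constant which may change from line to line.

\subsection{Rigidity of the simple bracket}
The following is the only result from symplectic topology that we need.

\begin{theorem}[Entov \& Polterovich \cite{EP1}]\label{EP}
The functional $(F,G)\mapsto\|\{F,G\}\|$ is lower semicontinuous on
$C^\infty_c(M)\times C^\infty_c(M)$ with respect to the uniform norm.
\end{theorem}

\subsection{From the cylinder to a manifold}
Examples are transferred to $M$ by a cut-off argument taken from
\cite[Section 4]{EP2}.

\begin{lemma}\label{implant}
Given $M$ and $R>0$, there exist $\kappa>0$ and a linear map $U\mapsto\hat U$ from
$C^\infty_c((-R,R)\times S^1)$ to $C_c^\infty(M)$ such that $\hat U$ has the same
range as $U$, and
$$
\|p(\hat F,\hat G)\|=\kappa^{N-1}\|p(F,G)\|
$$
for every homogeneous Lie polynomial $p$ of degree $N$.
\end{lemma}

\begin{proof}
Take a Darboux chart $D\times D'$, where $D\subset\R^2$ and $D'\subset\R^{2n-2}$
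are balls centered at the origin. For $\kappa$ large the map
$$
(x,y)\mapsto\sqrt{2(x+2R)/\kappa}\,(\cos y,\sin y)
$$
identifies $(-R,R)\times S^1$ with an annulus in $D$, whose bracket is $\kappa$
times that of the cylinder. Choose $\chi\in C^\infty_c(D')$ with $\chi\ge0$ and
$\max\chi=1$, or $\chi=1$ when $n=1$, and set $\hat U=\chi U$. It remains to
observe that $\{\chi^iU,\chi^lV\}=\chi^{i+l}\{U,V\}$ on $D\times D'$.
\end{proof}

\section{Kolmogorov type inequalities}

\begin{proof}[Proof of Theorem \ref{kolm}]
\emph{Step 1: The estimate.} Replacing $G$ by $-G$ changes the signs of $H$,
$X^2H$ and $Y^2H$. We may therefore assume that $\|H\|=\max H>0$. Let
$b_0=(\max G+\min G)/2$ and fix $r>(\osc G)/2$. On the interval $(b_0-r,b_0+r)$,
which contains the range of $G$, define a smooth function $0<\psi\le1$ by
$$
\psi(b)=1-s^2\,,\qquad b=b_0+\frac r2(3s-s^3)\,,\qquad -1<s<1\,.
$$
Since $\psi\,\frac d{db}=\frac2{3r}\frac d{ds}$, we have
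\begin{equation}\label{barrier}
\psi\,(\psi\psi')'=-\frac8{9r^2}\,.
\end{equation}
The function $H/\psi(G)$ has compact support, so it attains its maximum
$\theta\ge\|H\|$ at some point $z$. Then $u=H-\theta\psi(G)$ satisfies $u\le0$
and $u(z)=0$. Restricting $u$ to the trajectories of $X$ and $Y$ through $z$, we
get
$$
Xu(z)=0\,,\qquad X^2u(z)\le0\,,\qquad Y^2u(z)\le0\,.
$$
As $YG=0$, the last inequality reads $Y^2H(z)\le0$. As $XG=H$, at $z$ we have
$H=\theta\psi$ and $XH=\theta\psi'H=\theta^2\psi\psi'$. Therefore, by
\eqref{barrier},
$$
X^2H(z)\le\theta\big(\psi''H^2+\psi'XH\big)
=\theta^3\psi\,(\psi\psi')'=-\frac{8\theta^3}{9r^2}\,.
$$
It follows that $\|X^2H+\lambda Y^2H\|\ge8\|H\|^3/(9r^2)$. Letting
$r\searrow(\osc G)/2$ gives \eqref{ineq}.

\emph{Step 2: Optimality.} By Lemma \ref{implant} it is enough to work on the
cylinder. Let $g_0$ be the Euler spline defined by $g_0(y)=\pi^2y/8-y^3/6$ for
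$|y|\le\pi/2$ and $g_0(y+\pi)=-g_0(y)$. It is of class $C^{2,1}$, and
$$
|g_0'''|=1\ \mbox{ a.e.}\,,\qquad
\|g_0'\|^3=\frac{\pi^6}{512}=\frac9{32}(\osc g_0)^2\,.
$$
Let $g$ be a mollification of $g_0$. Take $\chi,f\in C^\infty_c(\R)$ with
$\chi\geq0$, $\max\chi=1$, and $f'=1$ on the support of $\chi$. For $F=tf(x)$ and
$G=\chi(x)g(y)$ we have
$$
H=t\chi g'\,,\qquad X^2H=t^3\chi g'''\,,\qquad \|Y^2H\|=O(t)\,,\qquad
\osc G=\osc g\,.
$$
Let first $t\to\infty$, and then let the mollification parameter go to zero. The
ratio of the two sides of \eqref{ineq} tends to one.
\end{proof}

\section{Periodic waves}

In this section and in the next one $m=2k\ge2$ is fixed, and
$\LL=(-\partial_y^2)^k$.

\subsection{Basic properties}
We call a function $u$ on $\R$ \emph{symmetric} if $u(-y)=u(y)$ and
$u(y+\pi)=-u(y)$. Such a function is $2\pi$-periodic, odd about $\pi/2$, and
determined by its values on $[0,\pi/2]$.

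\begin{definition}
A smooth odd function $\beta$ on $\R$ is \emph{admissible} if $\beta(b)=b^{m+1}$
near $0$, and $q(b)=\beta(b)/b$ satisfies $q'>0$ on $(0,\infty)$ and
$q(b)\to\infty$ as $b\to\infty$. A \emph{wave} of frequency $\nu>0$ for $\beta$
is a smooth symmetric function $u$, positive on $[0,\pi/2)$, such that
\begin{equation}\label{wave}
\nu^m\LL u=\beta(u)\,.
\end{equation}
Its \emph{amplitude} is $u(0)$.
\end{definition}

Note that $\beta'(b)>q(b)>0$ for $b\ne0$. On symmetric functions the inverse of
$-\partial_y^2$ is
$$
Kv(y)=\int_y^{\pi/2}\int_0^sv(t)\,dt\,ds\,,
$$
so that \eqref{wave} is equivalent to $\nu^mu=K^k\beta(u)$. If $v$ is continuous,
$v\ge0$ on $[0,\pi/2]$ and $v(0)>0$, then $Kv$ is concave, strictly decreasing
and positive on $[0,\pi/2)$.

\begin{lemma}\label{shape}
Let $u$ be a wave of frequency $\nu$ and amplitude $A$. Then $u''(0)<0$, $u'<0$
on $(0,\pi)$, and
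\begin{equation}\label{amp}
t(1-t)\,q(tA)\le\nu^m\le q(A)\qquad\mbox{for every } t\in(0,1)\,.
\end{equation}
Moreover $u=A\cos\vartheta_u$, where $\vartheta_u$ is a smooth diffeomorphism of
$\R$ satisfying
\begin{equation}\label{phase}
\vartheta_u(0)=0\,,\qquad \vartheta_u(y+\pi)=\vartheta_u(y)+\pi\,,\qquad
\vartheta_u'\ge\sqrt2/\pi\,.
\end{equation}
If $u$ depends smoothly on a parameter, so does $\vartheta_u$.
\end{lemma}

\begin{proof}
By the integral equation, $u$ is concave and decreasing on $[0,\pi/2]$. The
function $-u''=\nu^{-m}K^{k-1}\beta(u)$ is positive and decreasing on
$[0,\pi/2)$; when $k=1$ we use here that $\beta$ is increasing. This gives the
signs of $u''(0)$ and $u'$. Testing \eqref{wave} with $\cos y$ and using the
symmetries, we find
$$
\nu^m\int_0^{\pi/2}u\cos y\,dy=\int_0^{\pi/2}q(u)\,u\cos y\,dy\,.
$$
The upper bound in \eqref{amp} follows. By concavity $u\ge tA$ on
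$[0,(1-t)\pi/2]$, so the right-hand side is at least
$tA\,q(tA)\sin((1-t)\pi/2)\ge t(1-t)A\,q(tA)$. The left-hand side is at most
$\nu^mA$, and the lower bound follows too.

Define $\vartheta_u=\arccos(u/A)$ on $[0,\pi]$, and extend it by the second rule
in \eqref{phase}. Near $y=0$ we have
$$
\sin\frac{\vartheta_u(y)}2=y\,\Big(\frac{A-u(y)}{2Ay^2}\Big)^{1/2}\,,
$$
and the expression in parentheses is smooth and positive because $u''(0)<0$. Hence
$\vartheta_u$ is smooth, also with respect to parameters. On $(0,\pi/2]$ the
concavity of $u$ gives $-u'(y)\ge(A-u(y))/y$, and that of $-u'$ gives
$$
-u'(y)\ge-\frac{2y}\pi\,u'(\pi/2)\ge\frac{4Ay}{\pi^2}\,.
$$
Multiplying the two inequalities we get $(u')^2\ge4A(A-u)/\pi^2$. Therefore
$(\vartheta_u')^2=(u')^2/(A^2-u^2)\ge2/\pi^2$ on $(0,\pi/2]$, and everywhere by
symmetry and continuity.
\end{proof}

\subsection{Counting zeros}
The next lemma is a standard type of argument in the oscillation theory of
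two-term equations; see \cite{E}. We include the proof.

\begin{lemma}\label{zeros}
Let $\gamma$ be a continuous function on $[y_1,y_2]$ which has finitely many
zeros and does not change sign. Let $v\not\equiv0$ solve $v^{(m)}=\gamma v$. Then
$v,v',\ldots,v^{(m)}$ have finitely many zeros. If, for each $i=0,\ldots,m-1$, the
product $v^{(i)}v^{(i+1)}$ is non-zero and has the same sign at $y_1$ and $y_2$,
then all the zeros of $v$ are simple.
\end{lemma}

\begin{proof}
By Rolle's theorem and uniqueness for the Cauchy problem, the zeros of $v$ cannot
accumulate. Hence $v^{(m)}$ has finitely many zeros and, by Rolle's theorem
again, so do the lower derivatives. Let $z_i$ be the number of distinct zeros of
$v^{(i)}$ in $(y_1,y_2)$, and $s_i\le z_i$ the number of its sign changes.

Suppose $i<m$ and $z_i\ge1$. Between two consecutive zeros, $|v^{(i)}|$ has a
positive local maximum. It has another one before the first zero if
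$v^{(i)}v^{(i+1)}>0$ at $y_1$, and another one after the last zero if
$v^{(i)}v^{(i+1)}<0$ at $y_2$. One of these two cases occurs. Thus $v^{(i+1)}$
changes sign at no fewer than $z_i$ points where $v^{(i)}\ne0$. This is trivially
true also when $z_i=0$. Consequently
$$
s_0\le z_0\le s_1\le z_1\le\cdots\le s_m=s_0\,,
$$
and in particular $z_1=z_0$. A multiple zero of $v$ would give $z_1\ge z_0+1$.
\end{proof}

\subsection{Branches of waves}

\begin{prop}\label{branch}
Let $g$ be a wave of frequency $1$ for an admissible $\beta$. There exists a
smooth function $\Gamma$ on $\R\times S^1$, odd in the first variable, such that
$\Gamma(1,\cdot)=g$ and
\begin{equation}\label{Gamma}
\nu^m\LL\Gamma(\nu,\cdot)=\beta(\Gamma(\nu,\cdot))\qquad
\mbox{for every }\nu\in\R\,.
\end{equation}
For $\nu>0$ the function $\Gamma(\nu,\cdot)$ is a wave, and its amplitude is
strictly increasing in $\nu$. Any $C^1$-continuous family of waves, parametrized
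by the frequency in an interval and passing through $g$, coincides with $\Gamma$
on that interval.
\end{prop}

\begin{proof}
\emph{Step 1: Non-degeneracy.} Let $u$ be a wave of frequency $\nu$. We claim
that
\begin{equation}\label{lin}
\nu^m\LL v=\beta'(u)v
\end{equation}
has no symmetric solution $\phi\not\equiv0$. Suppose it has one. The odd function
$u'$ also solves \eqref{lin}, so $v_t=(1-t)u'+t\phi$ is a non-zero periodic
solution for every $t\in[0,1]$. Lemma \ref{zeros}, applied on a period with a
generic starting point, shows that all the zeros of $v_t$ are simple. Their
number on $S^1$ is therefore independent of $t$, and it equals two for $t=0$.
Thus $\phi$ vanishes only at $\pm\pi/2$, and $u\phi$ has a strict constant sign
elsewhere. On the other hand, \eqref{wave} and \eqref{lin} give
$$
\int_{S^1}\big(\beta'(u)-q(u)\big)\,u\phi\,dy=0\,,
$$
which is a contradiction.

\emph{Step 2: Continuation.} Let $\mathcal E$ be the Banach space of symmetric
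$C^1$ functions, and let $\mathcal W\subset(0,\infty)\times\mathcal E$ be the set
of pairs $(\nu,u)$ where $u$ is a wave of frequency $\nu$. The map
$(\nu,u)\mapsto\nu^mu-K^k\beta(u)$ is smooth. At a point of $\mathcal W$ its
derivative in $u$ is a compact perturbation of $\nu^m\,\mathrm{Id}$. It is
injective by Step 1, and hence invertible. The conditions $u>0$ on $[0,\pi/2)$
and $u'(\pi/2)<0$ together define an open subset of $\mathcal E$. By the implicit
function theorem, $\mathcal W$ is locally the graph of a smooth function of
$\nu$.

The projection $\mathcal W\to(0,\infty)$ is also proper. Indeed, if $\nu$ stays
in a compact set, then by \eqref{amp} the amplitudes stay in a compact subset of
$(0,\infty)$. The waves are then bounded in $C^2$, and any limit in $\mathcal E$
is a wave, by the positivity property of $K$. The projection is therefore a
covering of $(0,\infty)$. It has a unique section $\nu\mapsto\Gamma(\nu,\cdot)$
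through $g$, and the last assertion follows as well. By the integral equation
this section is smooth with values in $C^m$. Smooth dependence on the Cauchy data
in \eqref{wave} then shows that $\Gamma$ is smooth in $(\nu,y)$.

By \eqref{amp} the amplitude tends to zero with $\nu$. Fix $\nu_0$ so small that
$\beta(b)=b^{m+1}$ on the range of $\Gamma(\nu_0,\cdot)$. For $0<\nu\le\nu_0$ the
function $(\nu/\nu_0)\Gamma(\nu_0,\cdot)$ is a wave of frequency $\nu$, and by
uniqueness of sections it equals $\Gamma(\nu,\cdot)$. Thus $\Gamma$ is linear in
$\nu$ near zero. Its odd extension is smooth and satisfies \eqref{Gamma}.

\emph{Step 3: The amplitude.} The function $U(t)=\Gamma(\nu,\nu t)$ solves
$(-\partial_t^2)^kU=\beta(U)$ for every $\nu$. Differentiating in $\nu>0$, and
setting $u=\Gamma(\nu,\cdot)$, we see that
$$
v(y)=\nu\,\partial_\nu\Gamma(\nu,y)+y\,u'(y)
$$
is an even solution of \eqref{lin} on $\R$. Moreover
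$v^{(i)}(y)=y\,u^{(i+1)}(y)+O(1)$. By the first part of Lemma \ref{zeros}, applied
to $u'$, there is a point $y_0$ where none of $u',\ldots,u^{(m+1)}$ vanishes. For a
large integer $l$ and $i<m$, the product $v^{(i)}v^{(i+1)}$ has at both points
$y_0\pm2\pi l$ the sign of $u^{(i+1)}(y_0)u^{(i+2)}(y_0)$. By Lemma \ref{zeros}
the zeros of $v$ are simple. Since $v'(0)=0$, we obtain
$\nu\,\partial_\nu\Gamma(\nu,0)=v(0)\ne0$. This quantity is positive for small
$\nu>0$, and hence for every $\nu>0$.
\end{proof}

\begin{lemma}\label{jets}
For every $N$ there is a non-empty open subset of $\R^{N+1}$ each point of which
is the $N$-jet at $\pi/4$ of a wave of frequency $1$, for some admissible
$\beta$.
\end{lemma}

\begin{proof}
Consider the continuous, concave, non-increasing functions $u$ on $[0,\pi/2]$
with $u(0)=1$ and $u(\pi/2)=0$. They form a closed, bounded, convex subset of
$C^0$, which is preserved by
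$$
u\longmapsto \frac{K^k(u^{m+1})}{K^k(u^{m+1})(0)}\,.
$$
The denominator is bounded away from zero because $u\ge1-2y/\pi$, so the map is
continuous and compact. By Schauder's theorem it has a fixed point. A suitable
positive multiple $c$ of this fixed point, extended symmetrically, satisfies
$c=K^k(c^{m+1})$. It is therefore a wave of frequency $1$ for $b^{m+1}$.

Now let $g=c+\eta$, where $\eta$ is smooth, symmetric, small in $C^{m+1}$, and
vanishes on $[0,\pi/2]\setminus[\pi/8,3\pi/8]$. Then $g'<0$ on $(0,\pi/2]$. Define
an odd function $\beta$ by $\beta(g(y))=\LL g(y)$ for $y\in[0,\pi/2]$, and by
$\beta(b)=b^{m+1}$ for $b\ge g(0)$. On $[0,\infty)$ it equals $b^{m+1}$ outside
the interval $c([\pi/8,3\pi/8])$. It is smooth and $C^1$-close to $b^{m+1}$.
Hence $\beta$ is admissible, and $g$ is a wave for $\beta$. The $N$-jets at
$\pi/4$ of such functions $\eta$ cover a neighborhood of zero.
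\end{proof}

\section{The approximation}

\begin{prop}\label{approx}
Let $g$ be a wave of frequency $1$ for an admissible $\beta$, and let
$\mu\in C^\infty_c((0,1))$ be non-negative. There exist $R>0$ and
$F,G,F_j,G_j\in C^\infty_c((-R,R)\times S^1)$ such that $F_j\to F$ and $G_j\to G$
uniformly, $S_m(F_j,G_j)\equiv0$, and
\begin{equation}\label{split}
F=f(x)\,,\qquad f'=1+\mu\,,\qquad G=g(y)\qquad\mbox{on }[0,1]\times S^1\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The limit pair.} Let $\Gamma$ be given by Proposition \ref{branch},
and let $A=g(0)$. Choose $w\in C^\infty_c(\R)$ with $|w|\le1$, $w=1$ on $[0,2]$
and $\int w=-\int\mu$. Set
$$
F=f(x)=\int_{-\infty}^x(w+\mu)\,,\qquad G=\Gamma(w(x),y)\,.
$$
Since $\Gamma(0,\cdot)=0$, both functions have compact support, and \eqref{split}
holds.

\emph{Step 2: Exact solutions.} Choose a non-negative
$\mu_j\in C^\infty_c((0,1))$ whose support $E_j$ has measure at most $1/j$, and
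which has the same integral as $\mu$ on each interval $[i/j,(i+1)/j]$. Then
$$
f_j(x)=\int_{-\infty}^x(w+\mu_j)
$$
equals $f$ outside $[0,1]$ and converges to $f$ uniformly. Let
$\nu_j=1+\max\mu_j$.

Next we add a wall to the force. With $\zeta(s)=e^{-1/s}$ for $s>0$ and
$\zeta(s)=0$ otherwise, put
$$
\beta_j(b)=\beta(b)+\Lambda_j\,b\,\zeta(|b|-A)\,.
$$
Here $\Lambda_j>0$ is so large that $t_j(1-t_j)\Lambda_j\zeta(A/j)>\nu_j^m$, where
$t_j=(j+1)/(j+2)$. The function $\beta_j$ is admissible and equals $\beta$ on
$[-A,A]$, so $g$ is a wave for $\beta_j$. Let $\Gamma_j$ be the corresponding
branch, and $A_j(\nu)=\Gamma_j(\nu,0)$. For $0<\nu\le1$ the waves
$\Gamma(\nu,\cdot)$ have amplitude at most $A$, so they are also waves for
$\beta_j$. By uniqueness,
\begin{equation}\label{same}
\Gamma_j(\nu,\cdot)=\Gamma(\nu,\cdot)\qquad\mbox{for }|\nu|\le1\,.
\end{equation}
Moreover
\begin{equation}\label{wall}
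A\le A_j(\nu)\le A(1+2/j)\qquad\mbox{for }1\le\nu\le\nu_j\,.
\end{equation}
The first inequality is the monotonicity of the amplitude. If the second one
failed, we would have $t_jA_j(\nu)>A+A/j$, and \eqref{amp} would give
$\nu^m>\nu_j^m$.

Now define
$$
\tilde F_j=f_j(x)\,,\qquad\tilde G_j=\Gamma_j(f_j'(x),y)\,.
$$
For this pair $X=f_j'(x)\partial_y$, so that \eqref{Gamma} gives
$X^m\tilde G_j=(-1)^k\beta_j(\tilde G_j)$. Therefore
\begin{equation}\label{exact}
S_m(\tilde F_j,\tilde G_j)=(-1)^k\{\tilde G_j,\beta_j(\tilde G_j)\}\equiv0\,.
\end{equation}

\emph{Step 3: An area-preserving correction.} Over $E_j$ the function
$\tilde G_j$ has almost the right amplitude, but a different profile. With the
phases of Lemma \ref{shape}, set for $\nu>0$
$$
\sigma_j(\nu,\cdot)=\vartheta_{\Gamma_j(\nu,\cdot)}^{-1}\circ\vartheta_g\,.
$$
This is smooth in both variables, $\sigma_j(1,y)=y$, and
\begin{equation}\label{conj}
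\Gamma_j(\nu,\sigma_j(\nu,y))=\frac{A_j(\nu)}A\,g(y)\,.
\end{equation}
The smooth function $\rho_j(x,y)=\sigma_j(1+\mu_j(x),y)-y$ is periodic in $y$ and
vanishes for $x\notin E_j$. By \eqref{phase},
\begin{equation}\label{rho}
|\rho_j|\le\pi\,,\qquad 0<1+\partial_y\rho_j\le\frac\pi{\sqrt2}\max\vartheta_g'\,,
\end{equation}
and these bounds do not depend on $j$. Hence $e_j(y)=\int_\R\rho_j(x,y)\,dx$
satisfies $\|e_j\|_{C^1}\le C/j$. Fix $\chi\in C^\infty_c((1,2))$ with
$\int\chi=1$, and let
$$
\tau_j(x,y)=\rho_j(x,y)-\chi(x)e_j(y)\,.
$$
The two terms have disjoint supports. Thus, for large $j$ and every $y$,
$$
1+\partial_y\tau_j>0\,,\qquad\int_\R\partial_y\tau_j\,dx=0\,,\qquad
\int_\R|\partial_y\tau_j|\,dx\le\frac Cj\,.
$$
It follows that the triangular maps
$$
\Psi_j(x,y)=\big(x,\;y+\tau_j(x,y)\big)\,,\qquad
\Xi_j(x,y)=\Big(x+\int_{-\infty}^x\partial_y\tau_j(s,y)\,ds,\;y\Big)
$$
are diffeomorphisms of the cylinder, equal to the identity outside
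$[0,2]\times S^1$, and that $\Xi_j$ and $\Xi_j^{-1}$ converge uniformly to the
identity. Both $\Psi_j$ and $\Xi_j$ have Jacobian $1+\partial_y\tau_j$, so
$\Psi_j\circ\Xi_j^{-1}$ is symplectic. We finally set
$$
F_j=\tilde F_j\circ\Psi_j\circ\Xi_j^{-1}\,,\qquad
G_j=\tilde G_j\circ\Psi_j\circ\Xi_j^{-1}\,.
$$
These functions are supported in a fixed compact set, and $S_m(F_j,G_j)\equiv0$
by \eqref{exact}.

\emph{Step 4: Convergence.} We have $\tilde F_j\circ\Psi_j=f_j(x)\to F$. By
\eqref{same} and \eqref{conj},
$$
\tilde G_j\circ\Psi_j(x,y)=
\begin{cases}
A^{-1}A_j(1+\mu_j(x))\,g(y)&\mbox{if }x\in[0,1]\,,\\
g(y-\chi(x)e_j(y))&\mbox{if }x\in[1,2]\,,\\
G(x,y)&\mbox{otherwise}\,.
\end{cases}
$$
Since $G=g(y)$ for $x\in[0,2]$, estimate \eqref{wall} and $\|e_j\|\to0$ give
$\tilde G_j\circ\Psi_j\to G$ uniformly. As $F$ and $G$ are uniformly continuous,
composing with $\Xi_j^{-1}$ does not change the limits.
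\end{proof}

\section{Rigid and flexible relations}

\begin{proof}[Proof of Theorem \ref{flex}]
Let $N$ be the degree of $p$. The value of $p$ on a split pair $(f,g)$ at a point
$(x,y)$ is a fixed polynomial $P$ in the $N$-jets of $f$ at $x$ and of $g$ at
$y$. It does not involve the values $f(x)$ and $g(y)$. By assumption $P\ne0$, so
$P$ cannot vanish on a non-empty open set. We may therefore choose a jet of $f$
at $1/2$ with $f'(1/2)>1$, and a jet of $g$ at $\pi/4$ in the open set of Lemma
\ref{jets}, at which $P\ne0$.

Take a wave $g$ with the latter jet. Take a non-negative
$\mu\in C^\infty_c((0,1))$ such that a primitive of $1+\mu$ has the former one.
The limit pair of Proposition \ref{approx} then satisfies
$p(F,G)(1/2,\pi/4)\ne0$. On the other hand $p(F_j,G_j)\equiv0$, since $p$ lies in
the ideal generated by $S_m$. Lemma \ref{implant} transfers these functions to
$M$.
\end{proof}

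\begin{proof}[Proof of Corollary \ref{words}]
Exchanging $F$ and $G$ if necessary, we may assume that $Z_1=X$. The monomial is
then obtained by applying a possibly empty word in $X,Y$ to $YX^iH=S_{i+1}$, and
$i+1$ is even. For the split pair $(e^x,e^y)$ we have $H=e^{x+y}$ and
$$
Xe^{rx+sy}=s\,e^{(r+1)x+sy}\,,\qquad Ye^{rx+sy}=-r\,e^{rx+(s+1)y}\,.
$$
Thus no word in $X,Y$ annihilates $H$, and Theorem \ref{flex} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(F',G')^T=B(F,G)^T$ with $B\in GL_2(\R)$, then
$$
p_a(F',G')=(\det B)\;p_{B^TaB}(F,G)\,.
$$
Both assertions are therefore invariant under congruence of $a$, and under
multiplication of $a$ by a non-zero number.

If $\det a<0$, we may assume that $p_a=S_2$. This does not vanish on the split
pair $(e^x,e^y)$, and Theorem \ref{flex} provides the required sequences.

The case $a=0$ is trivial. If $\det a\ge0$ and $a\ne0$, we may assume that
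$p_a=X^2H+\lambda Y^2H$ with $\lambda\in\{0,1\}$. Let $p_a(F,G)\not\equiv0$. Then
$H\not\equiv0$ and $\osc G>0$, so Theorems \ref{kolm} and \ref{EP} give
$$
\liminf_{\|F'-F\|+\|G'-G\|\to0}\|p_a(F',G')\|
\ge\frac{32}9\,\frac{\|\{F,G\}\|^3}{(\osc G)^2}>0\,,
$$
which is \eqref{robust}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
For even $m$ we use Corollary \ref{words}. Let $m=2k+1$. The operators $X$ and $Y$
are skew-symmetric in $L^2(M,\omega)$. Since $YF=-H$, we get
$$
\int_MF\,S_m(F,G)\,\omega=\int_MH\,X^{2k}H\,\omega
=(-1)^k\|X^{k+1}G\|_{L^2}^2\,.
$$
Skew-symmetry also gives
$\|X^iG\|_{L^2}^2\le\|X^{i-1}G\|_{L^2}\|X^{i+1}G\|_{L^2}$ for $i\geq1$. Hence
\begin{equation}\label{L2}
\|H\|_{L^2}^{2k+2}\le\|G\|_{L^2}^{2k}\,\|X^{k+1}G\|_{L^2}^2
\le\|G\|_{L^2}^{2k}\,\|F\|_{L^1}\,\|S_m(F,G)\|\,.
\end{equation}
Let $F_j\to F$, $G_j\to G$ and $S_m(F_j,G_j)\to0$ uniformly. As the area is
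finite, \eqref{L2} shows that $\{F_j,G_j\}\to0$ in $L^2$, and hence in $L^1$.

We conclude by an area argument, as in \cite{Z}. Suppose that $\{F,G\}(z)\ne0$.
Then $(F,G)$ embeds a closed disc $D$ around $z$ into $\R^2$. By the stability of
the degree, the images $(F_j,G_j)(D)$ contain a fixed disc $D_0$ for large $j$.
The area formula gives $\int_D|\{F_j,G_j\}|\,\omega\ge|D_0|$, a contradiction.
Thus $\{F,G\}\equiv0$, and in particular $S_m(F,G)\equiv0$.
\end{proof}

\section{More brackets}

The iteration in \cite[Section 6]{EP2} can be continued indefinitely. We record
the outcome, which complements Corollary \ref{words}. Starting from the pair
$(F,G)$, replace a pair $(U,V)$ by $(U,\{U,V\})$ or by $(V,\{U,V\})$, any finite
number of times. We call the resulting pairs of monomials \emph{adjacent}. Their
bidegrees follow the Stern--Brocot construction, so every pair of coprime positive
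integers is the bidegree of $\{U,V\}$ for some adjacent pair.

\begin{prop}\label{adjacent}
If $(U,V)$ is an adjacent pair, then $\{U,V\}$ is weakly robust on every
symplectic manifold, and it vanishes identically only when $\{F,G\}\equiv0$.
\end{prop}

\begin{proof}
Assume that $\|F\|,\|G\|\le R$ and $H\not\equiv0$. Let $d,e$ be the degrees of
$U,V$, and set $W=\{U,V\}$ and $t=\|W\|^{1/(d+e-1)}$. We claim that
\begin{equation}\label{ind}
\|H\|\le Ct\,,\qquad\|U\|\le Ct^{d-1}\,,\qquad\|V\|\le Ct^{e-1}\,,
\end{equation}
where $C$ depends only on $R$ and on the monomials. This is clear for $(F,G)$.
Suppose it holds for $(U,V)$, so that in particular $t>0$. The Landau--Hadamard
inequality along the flow of $U$ gives $\|W\|^2\le2\|V\|\,\|\{U,W\}\|$. Therefore
$t^{2d+e-1}\le C\|\{U,W\}\|$. This means that $t\le Ct'$, where $t'$ is the
quantity associated with $(U,W)$, and \eqref{ind} follows for $(U,W)$. The
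pair $(V,W)$ is treated in the same way. The first inequality in \eqref{ind},
together with Theorem \ref{EP}, gives both assertions.
\end{proof}

\begin{remark}\label{five}
Up to sign and to the exchange of $F$ and $G$, the non-zero monomials of degree
five are
$$
X^3H\,,\qquad\{H,XH\}\,,\qquad XYXH\,,\qquad YX^2H=S_3\,.
$$
The first two are weakly robust on every manifold by Proposition \ref{adjacent}.
The third is weakly robust on none, by Corollary \ref{words}. The last one is
weakly robust on surfaces of finite area by Theorem \ref{parity}. On such
surfaces all the monomials of degree at most five are thus classified.

We do not know whether $S_3$ is weakly robust when $\dim M\ge4$. Estimate
\eqref{L2} still holds there, but the area argument does not apply; compare
\cite{S}.
\end{remark}

\end{document}
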